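\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{A semi-classical K.A.M. theorem for eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a perturbation $\hat H+\eps\hat K$ of a non-degenerate
completely integrable $\hbar$-pseudodifferential operator on $\T^d$, where
$\eps$ is a power of $\hbar$ or a small constant, and we let $K$ vary in an
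explicit family with $d+1$ parameters. Outside a set of parameters of
measure $O(\hbar^n)$, with $n$ arbitrary, we prove that every K.A.M.
quasimode is $\hbar^\infty$-close to a true eigenfunction. The same method
applies to Bloch waves and to Laplacians of nearly flat metrics.
\end{abstract}

\section{Introduction}

\subsection{Modes and quasimodes of nearly integrable systems}

Let $H(\xi)$ be a completely integrable Hamiltonian on $T^*\T^d$, where
$\T^d=(\R/2\pi\Z)^d$ and $d\ge2$. Its quantization $\hat H$ has the
eigenfunctions $e^{ikx}$, which live on the invariant tori
$\{\xi=\hbar k\}$. By the K.A.M. theorem most of the invariant tori survive
a small perturbation. One would like to know whether the eigenfunctions
survive with them, as predicted by Percival \cite{Per}.

What is known to survive is a family of \emph{quasimodes}, that is, pairs
$(\varphi,\mu)$ with $\|\varphi\|=1$ which solve the eigenvalue equation up
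to $O(\hbar^\infty)$ in $L^2$ \cite{CdV,Laz,Pop}. For
$\hat H+\hbar^\kappa\hat K$ and $\delta<\min(1,\kappa/3)$, Roy \cite{Roy}
constructed one for each lattice point $\hbar k$ outside a zone of volume
$\hbar^{\delta'}$, for any $\delta'<\delta$. Its quasi-eigenvalue is
\[
H(\hbar k)+\hbar^\kappa\av{K}(\hbar k)
+O\big(\hbar^{\kappa+\min(1-\delta,\,\kappa-3\delta)}\big),
\]
where $\av{\cdot}$ is the average over $\T^d$. But a quasimode can be far
from every eigenfunction when several eigenvalues cluster around $\mu$
\cite{Arn}. The difficulty is that the competing eigenvalues may come from
the resonant region, where no description of the spectrum is available.

Our main result excludes such clusters, for all the quasimodes at once, for
all but a very small set of perturbations. Symbols are real and bounded
with all their derivatives, and we use the Weyl quantization. We call $H$
\emph{non-degenerate} on a set if the $d\times(d+1)$ matrix
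$(\nabla H\,|\,H'')$ has rank $d$ there. This is Bryuno's condition, as in
\cite{Roy}.

\begin{thm}\label{main}
Let $H(\xi)$ be non-degenerate on a closed ball $\mathcal O\subset\R^d$ and
let $K(x,\xi)$ be any symbol. For $t=(t_0,t')\in[-1,1]^{d+1}$ put
\[
K_t=K+\frac{t_0+t'\cdot\xi}{1+|\xi|^2}.
\]
Fix $\kappa>0$ and $\delta\in(0,1)$. There are $C_0,\eps_0>0$ such that the
following holds for small $\hbar$, uniformly for
$\hbar^\kappa\le\eps\le\eps_0$, with
$\gamma=\max(C_0\sqrt\eps,\hbar^\delta)$.

\smallskip\noindent
\textup{(i)} For every $t$ there is a zone $\mathcal Z\subset\mathcal O$ of
volume $O(\gamma)$, containing $O(\gamma\hbar^{-d})$ points of $\hbar\Z^d$,
such that each $k\in\Z^d$ with $\hbar k\in\mathcal O\setminus\mathcal Z$
carries a quasimode $(\varphi_k,\mu_k)$ of $\hat H+\eps\hat K_t$ with\\
$\bullet$ $\mu_k=H(\hbar k)+\eps\av{K_t}(\hbar k)
+O(\eps^2\gamma^{-2}+\eps\hbar\gamma^{-1})$,\\
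$\bullet$ $\varphi_k=e^{ikx}+O(\eps\hbar^{-1}\gamma^{-1})$ in $L^2$,\\
$\bullet$ $\varphi_k$ is a W.K.B. state on a single invariant torus of
$H+\eps K_t$.

\smallskip\noindent
\textup{(ii)} Assume also that
$\liminf_{|\xi|\to\infty}H>\max_{\mathcal O}H$, and put
$M=2d+4+(d+1)\kappa$. Let $N>M$. For $t$ outside a set of measure
$O(\hbar^{N-M})$, and for \textbf{all} the $k$ in \textup{(i)},\\
$\bullet$ the spectrum of $\hat H+\eps\hat K_t$ in
$[\mu_k-\hbar^N,\mu_k+\hbar^N]$ consists of one simple eigenvalue
$\lambda_k=\mu_k+O(\hbar^\infty)$, and the $\lambda_k$ are pairwise
distinct,\\
$\bullet$ the corresponding eigenfunction is
$\psi_k=\varphi_k+O(\hbar^\infty)$ in $L^2$.
\end{thm}

Take $t=0$ and $\eps=\hbar^\kappa$ in (i). This gives the quasimode theorem
of \cite{Roy}, for perturbations in the standard symbol class, with
$\delta<\min(1,\kappa/2)$ allowed and with $\kappa-3\delta$ replaced by
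$\kappa-2\delta$. For $\kappa<2$ the zone can be reduced to volume
$O(\hbar^{\kappa/2})$. Part (i) is a uniform version of the classical
W.K.B. construction on K.A.M. tori.

The new statement is (ii). It holds in particular for fixed $\eps$, when
the resonant region may carry a positive proportion of the spectrum. By the
Borel--Cantelli lemma, almost every $t$ is non-exceptional for all but
finitely many terms of a sequence such as $\hbar=1/j$, if $N\ge M+2$. Some
values of $t$ must be excluded: if $H$ and $K$ are even in $\xi$ and
$t'=0$, then $\overline{\varphi_k}$ is a second quasimode with
quasi-eigenvalue $\mu_k$. The assumption at infinity makes the relevant
part of the spectrum discrete.

\subsection{Results by Asch--Knauf, Gomes--Hassell and
Feldman--Kn\"orrer--Trubowitz}

The closest earlier result that we know concerns periodic Schr\"odinger
operators. There the parameter is the quasi-momentum $\vartheta$.

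\begin{thm}[Asch--Knauf {\cite[Section 4]{AK}}]
Let $V$ be smooth and periodic. In a high energy shell of
$\frac12|\xi|^2+V$, let $\mathcal K$ be the union of the K.A.M. tori and
$\mathcal K^c$ its complement. The Bloch operator has
$(2\pi\hbar)^{-d}(\vol\mathcal K+o(1))$ K.A.M. quasimodes. On average over
$\vartheta$, at least
$(2\pi\hbar)^{-d}(\vol\mathcal K-\vol\mathcal K^c-o(1))$ of them are close
to eigenfunctions.
\end{thm}

The proof is a counting argument, and the loss $\vol\mathcal K^c$ accounts
for the eigenvalues of the resonant region. Section 2 of \cite{AK} regards
the near-degeneracies with these eigenvalues as out of reach.

Gomes and Hassell \cite{GH} treat Gevrey K.A.M. systems on surfaces,
depending on one parameter. For almost every parameter and almost every
K.A.M. torus, they find a semi-classical measure of eigenfunctions with
\emph{positive} mass on the torus. Positive mass in higher dimension is the
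subject of \cite{YL}, and failure of quantum ergodicity that of \cite{Gom}.
We use more parameters than \cite{GH} and work on $\T^d$, so our results do
not contain theirs. In return we reach every torus and obtain full mass.

The next theorem removes the loss in \cite{AK}, with the same parameter.
Its second part needs no smallness assumption. We write $D=-i\nabla_x$, and
$\nu_\Lambda$ for the invariant probability measure of a torus $\Lambda$.

\begin{thm}\label{bloch}
\textup{(i)} Let $A$ be a positive definite matrix, $V$ a smooth potential
on $\T^d$, $\mathcal O$ a ball, and let $\eps>0$ be small and fixed. Let
$\mathcal D\subset\mathcal O$ be the set of actions of the K.A.M. tori of
$A\xi\cdot\xi+\eps V$, and let $N>3d+4$. For $\vartheta\in[0,1]^d$ outside a
set of measure $O(\hbar^{N-3d-4})$, all the quasimodes of
$\hbar^2A(D+\vartheta)\cdot(D+\vartheta)+\eps V$ on these tori are
$\hbar^\infty$-close to eigenfunctions with simple eigenvalues. This gives
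at least $\hbar^{-d}\vol\mathcal D$ distinct eigenfunctions.

\smallskip\noindent
\textup{(ii)} Take any smooth metric on $\T^d$, and let $\Delta_\vartheta$
be its Laplacian with $D$ replaced by $D+\vartheta$. For almost every
$\vartheta$ the following holds. Let $\Lambda$ be any smooth invariant
Lagrangian graph in the unit cosphere bundle on which the geodesic flow is
smoothly conjugate to a Diophantine translation flow. Then $\nu_\Lambda$ is
the semi-classical measure of a sequence of eigenfunctions of
$\Delta_\vartheta$.
\end{thm}

For $-\Delta+V$ on a generic flat torus of dimension at most $3$, Feldman,
Kn\"orrer and Trubowitz \cite{FKT} showed that most eigenvalues come in
pairs, with eigenfunctions close to the span of $e^{\pm ikx}$. See
\cite{Kar,BLM} for expansions in all dimensions. In that problem the
perturbation is of lower order. We can also perturb the metric, and the only
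parameter is still the shape $A$ of the flat torus.

\begin{thm}\label{laplace}
Let $T$ be a compact cube of positive definite matrices, $B(x)$ a smooth
field of symmetric matrices and $V$ a smooth potential on $\T^d$. Put
$L_A=-\Delta_g+V$, where $g^{-1}=A+\eps B(x)$ and $\eps\ge0$ is small and
fixed. For almost every $A\in T$ there is a set of $k\in\Z^d$, of lower
density at least $1-C\sqrt\eps$, with the following properties.\\
$\bullet$ To each such $k$ belong two eigenvalues of $L_A$, which are
$O(|k|^{-\infty})$ apart and at distance at least $|k|^{-2d-4}$ from all the
others. This pair determines $\pm k$.\\
$\bullet$ Up to $O(|k|^{-\infty})$, the two eigenfunctions span the same
plane as a W.K.B. state $\varphi_k$ and its complex conjugate.\\
$\bullet$ If $\eps>0$, then for every K.A.M. torus $\Lambda$ the measure
$\frac12(\nu_\Lambda+\nu_{-\Lambda})$ is a semi-classical measure of
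eigenfunctions. If $\eps=0$, then $\varphi_k=e^{ikx}+O(|k|^{\delta-1})$, for
any $\delta\in(0,1)$ fixed in advance.
\end{thm}

Here $-\Lambda$ is the image of $\Lambda$ under $\xi\mapsto-\xi$. Throughout
the paper, ``K.A.M. tori'' are those of Proposition \ref{kam}.

\subsection{Non-crossing and exposed tori}

We do not try to describe the resonant eigenfunctions. We show that none of
them can travel along with a quasi-eigenvalue as the parameter moves. The
argument has two halves.

The first half is purely spectral. For most $t$, all the states in a very
narrow spectral window of an operator $P_t$ give nearly the same
expectation to $\partial_tP_t$. Otherwise a partial sum of the eigenvalues
would have a corner near $t$, and a semi-concave function has few corners.
The use of eigenvalue variation to control clusters goes back to Hassell
\cite{Has}. A related statement on clusters of random Schr\"odinger
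operators is due to Dietlein and Elgart \cite{DE}.

The second half is geometric. Modulo Poisson brackets with the Hamiltonian
and functions of the energy, some combination of the parameter derivatives
of the symbol has a non-degenerate minimum exactly on a given K.A.M. torus.
We then call the torus \emph{exposed}. The model for this is the
subsolution inequality of weak K.A.M. theory \cite{Fat}. Every state in the
window must then lie within $O(\hbar)$ of the torus, and at that scale the
Diophantine condition leaves room for only one state.

\subsection{Plan of the paper}

Section \ref{s2} collects the pseudodifferential tools. In Section
\ref{s3} we construct the tori, prove that they are exposed, and derive a
normal form and the quasimodes. We then prove the non-crossing lemma and
the general isolation result, Theorem \ref{iso}. Section \ref{s4} deduces
Theorems \ref{main}, \ref{laplace} and \ref{bloch}.

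\section{Pseudodifferential operators on the torus}\label{s2}

\subsection{Symbols}

The torus carries the Lebesgue measure of total mass one, and
$\mathcal H^s$ is the ordinary Sobolev space, with no $\hbar$ in its norm.
Let $\Psi$ be the space of smooth functions on $T^*\T^d$ that are bounded
with all their derivatives. The Weyl quantization $\hat a=\Op(a)$ is
\begin{equation}\label{weyl}
\hat a\,e^{inx}=\sum_{l\in\Z^d}
\tilde a\big(l,\hbar(n+l/2)\big)\,e^{i(n+l)x},
\end{equation}
where $\tilde a(l,\xi)$ are the Fourier coefficients of $a$ in $x$.

For symbols, phases and amplitudes, $a=O(\rho)$ means that each derivative
of $a$ is bounded by a constant times $\rho$, and \emph{bounded} means
$O(1)$. For operators and states, $O(\rho)$ refers to the $L^2$ norm. All
objects may depend on $\hbar$, $\eps$, $t$ and the torus under
consideration, but constants depend only on the assumed bounds. In
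particular $K$ may depend on $\hbar$, so self-adjoint operators given by the
left quantization are included.

\subsection{Composition, positivity and conjugation}

The following facts are standard on $\R^d$ \cite[Chapters 4 and 8]{Zw}.
They pass to $\T^d$ by applying them to periodic symbols and taking the
Bloch decomposition. We put
$\{a,b\}=\partial_\xi a\cdot\partial_xb-\partial_xa\cdot\partial_\xi b$.

\begin{lem}\label{calc}
Let $a,b$ be bounded in $\Psi$. Then $\hat a=O(1)$, and
\[
\tfrac12(\hat a\hat b+\hat b\hat a)=\Op(ab)+O(\hbar^2),\qquad
\tfrac i\hbar[\hat a,\hat b]=\Op(\{a,b\})+O(\hbar^2).
\]
If $a\ge0$, then $\hat a\ge-C\hbar^2$ (the Fefferman--Phong inequality
\cite[Theorem 18.6.8]{Hor}).
\end{lem}

\begin{lem}\label{conj}
Let $a$ be bounded in $\Psi$, let $k\in\Z^d$, and let $S(x)=O(\rho)$ be
real, with $\rho\le1$. Then, with $a'=O(\rho)$ in $\Psi$,
\[
e^{-ikx-iS/\hbar}\,\hat a\,e^{ikx+iS/\hbar}
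=\Op\big(a(x,\xi+\hbar k+\nabla S)\big)+\hbar^2\hat a'.
\]
\end{lem}

Indeed, the conjugation shifts $\xi$ in the integral kernel by
$\hbar k+\int_0^1\nabla S(y+u(x-y))\,du$. The integral differs from
$\nabla S(\frac{x+y}2)$ by a quadratic form in $x-y$ with coefficients
$O(\rho)$, and one integrates by parts twice in $\xi$. The next lemma
follows from \eqref{weyl} and Schur's test.

\begin{lem}\label{sob}
If $|\partial_x^\alpha a|\le C_\alpha(\hbar+|\xi|)^j$ for all $\alpha$, then
$\hat a:\mathcal H^{s+j}\to\mathcal H^s$ has norm $O(\hbar^j)$ for every
$s\in\R$.
\end{lem}

\subsection{Families of operators}

\begin{defn}
Let $T\subset\R^m$ be a fixed cube. A family
$P_t=\hat p_t+\hbar^2\hat r_t$, $t\in T$, is \textbf{admissible below}
$E_*$ if the real symbols $p_t,r_t$ and their $t$-derivatives of order at
most $2$ are bounded in $\Psi$, and if $p_t\ge E_*+1/C$ for $|\xi|\ge C$.
\end{defn}

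By Lemma \ref{calc} there is a fixed $\chi\in C_0^\infty(\R^d_\xi)$ with
$P_t+\hat\chi>E_*$ for small $\hbar$. The rank of $\hat\chi$ is
$O(\hbar^{-d})$. So the spectrum of $P_t$ in $(-\infty,E_*]$ consists of
$O(\hbar^{-d})$ eigenvalues, counted with multiplicity.

Differential operators enter through their resolvents.

\begin{lem}\label{res}
Let $h_t(x,\xi)$ be a real polynomial of degree two in $\xi$ with
$h_t+1\ge(1+|\xi|^2)/C$, and let $w_t(x)$ be real. Assume that $w_t$ and the
coefficients of $h_t$ are bounded in $C^\infty(\T^d\times T)$. Then
\[
P_t=-(\hat h_t+\hbar^2w_t+1)^{-1}
\]
is admissible below any $E_*<0$, with $p_t=-(h_t+1)^{-1}$. If $h_t$ is even
in $\xi$, so are $p_t$ and $r_t$.
\end{lem}

This is the elliptic parametrix construction together with Beals's theorem.
There is no term of order $\hbar$ because $\{h_t,p_t\}=0$.

\section{Isolation of the quasi-eigenvalues}\label{s3}

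\subsection{Geometry of invariant tori}

\subsubsection{K.A.M. tori}

Fix $\tau>d-1$ and $\delta\in(0,1)$, and let $\hbar^\delta\le\gamma\le1$. A
vector $\omega$ is \emph{$\gamma$-Diophantine} if
$|\omega\cdot n|\ge\gamma|n|^{-\tau}$ for all $n\in\Z^d\setminus\{0\}$. In
that case $\omega\cdot D$ is invertible on functions of mean zero, and the
inverse has norm at most $\gamma^{-1}$ from $\mathcal H^{s+\tau}$ to
$\mathcal H^s$.

\begin{defn}
A \textbf{Diophantine torus} of $p$, with \textbf{action} $c\in\R^d$ and
energy $E$, is a graph $\Lambda=\{\xi=c+\nabla S(x)\}\subset\{p=E\}$ such
that the vector field $X(x)=\partial_\xi p(x,c+\nabla S(x))$ satisfies
\[
X(\Phi(y))=\Phi'(y)\,\omega
\]
for a $\gamma$-Diophantine $\omega$ and a diffeomorphism $\Phi$ of $\T^d$.
We require $c$ to be bounded, and $S$, $\Phi-\mathrm{id}$,
$\Phi^{-1}-\mathrm{id}$ to be periodic and bounded.
\end{defn}

We use the following form of the K.A.M. theorem.

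\begin{thm}[P\"oschel {\cite[Theorem A]{Pos}}]\label{pos}
Let $\mathcal B$ be a ball. Let $h(\xi)$ be real-analytic on the complex
$R\gamma$-neighbourhood of $\mathcal B$, with $\nabla h$ injective and
$\|h''\|,\|(h'')^{-1}\|\le R$ there. Let $f=O(\eps)$ in $\Psi$, and suppose
that $\theta=\eps/\gamma^2$ is smaller than a constant independent of
$\gamma$. Then there is a map $(\Phi,v)$ from
$\T^d\times\nabla h(\mathcal B)$ to $T^*\T^d$ such that, for all $\alpha$
and all $|\alpha'|\le1$,
\[
\big|\partial_y^\alpha(\gamma\partial_\omega)^{\alpha'}(\Phi-y)\big|
+\gamma^{-1}\big|\partial_y^\alpha(\gamma\partial_\omega)^{\alpha'}
\big(v-(\nabla h)^{-1}(\omega)\big)\big|\le C_\alpha\theta .
\]
For each $\gamma$-Diophantine $\omega$ at distance at least $\gamma$ from
the boundary, the map $y\mapsto(\Phi,v)(y,\omega)$ conjugates
$\dot y=\omega$ to the flow of $h+f$ on an invariant torus.
\end{thm}

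By the \emph{nearly integrable setting} we mean that
\begin{equation}\label{NI}
p=H(\xi)+O(\eps),\quad \hbar^\kappa\le\eps\le\eps_0,\quad
\gamma=\max(C_0\sqrt\eps,\hbar^\delta),\quad \theta=\eps/\gamma^2 .
\end{equation}
Here $C_0$ is chosen large, so that $\theta\le C_0^{-2}$ is small, and then
$\eps_0$ is chosen small, so that $\gamma$ is small. The symbol $H$ is
non-degenerate on a closed ball or spherical shell $\mathcal O$. It may
range over a compact family of such symbols.

\begin{prop}\label{kam}
In the setting \eqref{NI} there is a set $\mathcal D\subset\mathcal O$ with
$\vol(\mathcal O\setminus\mathcal D)=O(\gamma)$ such that each
$c\in\mathcal D$ is the action of a Diophantine torus of $p$ with
\begin{equation}\label{size}
S=O(\gamma\theta),\qquad \Phi-\mathrm{id}=O(\theta).
\end{equation}
\end{prop}

\begin{proof}
By compactness it is enough to work in a small ball $\mathcal B$ around a
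point $\xi_0\in\mathcal O$. Two classical reductions bring us to Theorem
\ref{pos}.

Suppose first that $H''(\xi_0)$ is singular. Its kernel is then a line which
is not orthogonal to $\nabla H(\xi_0)$, so
$H''+\nabla H\otimes\nabla H$ is invertible at $\xi_0$. This matrix is the
Hessian of $F(H)$, where $F(u)=u+\frac12(u-H(\xi_0))^2$. Over $\mathcal B$,
the tori of $F(p)=F(H)+O(\eps)$ are tori of $p$, with the frequency divided
by $F'(E)\in[\frac12,2]$. After doubling $\gamma$ we may therefore assume
that $H''$ is nearly constant and invertible on $\mathcal B$.

Next let $h=\chi(\gamma D_\xi)H$, where $\chi\in C_0^\infty$ equals $1$ near
$0$. Then $h$ is entire, and $h''(\xi+\zeta)=H''(\xi)+O(\gamma)$ for complex
$\zeta=O(\gamma)$. Moreover $H-h=O(\gamma^\infty)=O(\eps)$, since a fixed
power of $\gamma$ is smaller than $\eps$. So Theorem \ref{pos} applies to
$p=h+O(\eps)$.

On each torus obtained in this way the flow is minimal, so $p$ is constant.
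The pull-back of the symplectic form is translation invariant and exact,
hence zero. The torus is thus the graph of a closed form $c+\nabla S$, with
\[
c=\av{(\Phi')^Tv}=I+\av{(\Phi')^T(v-I)},\qquad I=(\nabla h)^{-1}(\omega),
\]
and \eqref{size} follows. The same formula defines a map $I\mapsto c$ on all
of $\mathcal B$. This map moves points by $O(\gamma\theta)$ and is
$O(\theta)$-close to the identity in $C^1$. Hence its image covers the ball
of half the radius. The values of $I$ for which $\omega$ is not
$\gamma$-Diophantine have measure $O(\gamma)$, and so does their image.
\end{proof}

\subsubsection{Exposed tori}

Let $P_t$ be an admissible family and $\Lambda$ a Diophantine torus of
$p_t$. We treat two cases together. In the \emph{simple case} we put
$\Lambda^\sharp=\Lambda$. In the \emph{symmetric case} we assume that $p_t$
and $r_t$ are even in $\xi$ for all $t$ and that $|\xi|\ge1/C$ on $\Lambda$,
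and we put $\Lambda^\sharp=\Lambda\cup(-\Lambda)$. In that case $P_t$
commutes with complex conjugation. Let
$\varrho=\min(1,\dist(\cdot,\Lambda^\sharp))$.

\begin{defn}\label{exposed}
The torus is \textbf{exposed} if there are a vector $e\in\R^m$, a real
polynomial $F$ of degree at most $2$ and a real symbol $g\in\Psi$, all
bounded, such that
\[
\sigma=e\cdot\partial_tp_t-F(p_t)-\{p_t,g\}
\quad\text{satisfies}\quad
C^{-1}\varrho^2\le\sigma\le C\varrho^2 .
\]
\end{defn}

For K.A.M. tori this property can be read off the integrable system. Suppose
that, at the value of $t$ under consideration, $p=p_t$ satisfies \eqref{NI}
and $\partial_tp_t=q(\xi)+O(\eps)$. Let $\mathcal L$ be the space of the
functions $e\cdot q-F(H)$, with $e\in\R^m$ and $\deg F\le2$. In the
symmetric case $H$ and $q$ are assumed even.

\begin{prop}\label{expose}
Let $c\in\mathcal D$. Suppose that $\mathcal L$ contains functions
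$\ell,\ell_1,\dots,\ell_d$, with bounded coefficients, such that\\
\textup{(a)} $\ell(c)=0$ and $\ell(\xi)\ge C^{-1}\min(1,|\xi-c|)^2$, where
in the symmetric case $|\xi-c|$ is replaced by the distance from $\xi$ to
$\{c,-c\}$,\\
\textup{(b)} $\nabla\ell_j(c)$ is the $j$-th basis vector $\mathbf e_j$.\\
If $C_0$ is large enough, the torus with action $c$ is exposed.
\end{prop}

\begin{proof}
We use the symplectic coordinates $(y,\eta)$ given by $x=\Phi(y)$ and
$\xi=c+\nabla S(x)+\Phi'(y)^{-T}\eta$. In these coordinates
\[
p=E+\omega\cdot\eta+\tfrac12Q(y)\eta\cdot\eta+O(|\eta|^3).
\]
For a real symbol $a=a_0(y)+a_1(y)\cdot\eta+O(|\eta|^2)$, let $g_0$ and
$g_1$ be the solutions of mean zero of
\[
\omega\cdot\nabla g_0=a_0-\av{a_0},\qquad
\omega\cdot\nabla g_1=a_1-Q\nabla g_0-\Gamma(a),
\]
where $\Gamma(a)=\av{a_1-Q\nabla g_0}\in\R^d$. Put
$g[a]=\chi(\eta)(g_0+g_1\cdot\eta)$, where $\chi$ is a fixed cut-off equal
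to $1$ near $0$ and with small support. Both $\Gamma(a)$ and $g[a]$ are
linear in $a$, and
\begin{equation}\label{hom}
a-\{p,g[a]\}=\av{a_0}+\Gamma(a)\cdot\eta+O(|\eta|^2).
\end{equation}

To an element $e\cdot q-F(H)$ of $\mathcal L$ we associate the symbol
$e\cdot\partial_tp_t-F(p)$, which differs from it by $O(\eps)$. Let
$\ell^*$ and $\ell_j^*$ be the symbols associated with $\ell$ and $\ell_j$.
We estimate the above quantities for them, using \eqref{size} and
$\eps=\gamma^2\theta$.

\noindent$\bullet$ Let $a=\ell^*$. Since $\ell$ vanishes to second order at
$c$, we have $a_0=O(\gamma^2\theta)$ and $a_1=O(\gamma\theta)$. Hence
$g_0=O(\gamma\theta)$, $\Gamma(\ell^*)=O(\gamma\theta)$ and
$g[\ell^*]=O(\theta)$.

\noindent$\bullet$ Let $a=\ell_j^*$. Then $a_0=\ell_j(c)+O(\gamma\theta)$
and $a_1=\mathbf e_j+O(\theta)$. Hence $g_0=O(\theta)$,
$\Gamma(\ell_j^*)=\mathbf e_j+O(\theta)$ and $g[\ell_j^*]=O(\theta/\gamma)$.

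Since $\theta$ is small, there are real numbers $z_j=O(\gamma\theta)$ such
that $a=\ell^*+\sum z_j\ell_j^*$ satisfies $\Gamma(a)=0$. The size of the
$z_j$ compensates the factor $1/\gamma$ above, so $g=g[a]=O(\theta)$. In the
symmetric case we take instead $g=g[a](x,\xi)-g[a](x,-\xi)$, which makes
$\{p,g\}$ even. Put
\[
\sigma=a-\av{a_0}-\{p,g\}.
\]
This symbol has the form required in Definition \ref{exposed}. By
\eqref{hom} it vanishes to second order on $\Lambda^\sharp$, which gives
the upper bound. Also $\sigma=\ell+O(\theta)$ in $\Psi$. By (a), the Hessian
$\partial_\xi^2\sigma$ is therefore uniformly positive on a fixed ball
around $c$ (and around $-c$ in the symmetric case), and $\sigma$ is bounded
below by a positive constant elsewhere. This gives the lower bound.
\end{proof}

\subsection{Semi-classical normal form}

Let $P=\hat p+\hbar^2\hat r$, with $p$ and $r$ real and bounded, and let
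$\Lambda$ be a Diophantine torus of $p$. Let $k\in\Z^d$ satisfy
\begin{equation}\label{BS}
\hbar k=c+\hbar\beta,\qquad|\beta|\le\sqrt d .
\end{equation}
We define unitary operators $W$ and $U$ by
\[
(Wb)(\Phi(y))=|\det\Phi'(y)|^{-1/2}e^{-i\beta\cdot(\Phi(y)-y)}b(y),
\qquad Ub=e^{ikx+iS/\hbar}\,Wb .
\]
Both $W$ and $W^{-1}$ are uniformly bounded on each $\mathcal H^s$.

\begin{prop}[Normal form]\label{nf}
We have
\[
U^*PU=E+\hbar\,\beta\cdot\omega+\hbar\,\omega\cdot D+\hbar^2R,
\]
where $R:\mathcal H^{s+2}\to\mathcal H^s$ is uniformly bounded for each
$s\in\R$.
\end{prop}

\begin{proof}
By Taylor's formula,
$p(x,c+\nabla S+\zeta)=E+X\cdot\zeta+m(x,\zeta)$ with
$|\partial_x^\alpha m|\le C_\alpha|\zeta|^2$. We apply Lemma \ref{conj} and
take $\zeta=\xi+\hbar\beta$. This shows that conjugation by
$e^{ikx+iS/\hbar}$ turns $P$ into $E+\hbar\mathcal T+\hbar^2R'$, where
\begin{equation}\label{R}
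\mathcal T=\tfrac12(X\cdot D+D\cdot X)+\beta\cdot X,\qquad
R'=\hbar^{-2}\Op\big(m(x,\xi+\hbar\beta)\big)+\hat r',
\end{equation}
and $r'$ is bounded. Pulling back half-densities by $\Phi$ turns
$\mathcal T$ into
$\omega\cdot D+\beta\cdot\omega+\omega\cdot\nabla(\beta\cdot(\Phi(y)-y))$.
The exponential factor in $W$ removes the last term. Finally
$R=W^{-1}R'W$ is bounded by Lemma \ref{sob}.
\end{proof}

\begin{prop}[Quasimodes]\label{qm}
There is an amplitude $b=1+O(\hbar/\gamma)$ such that $\varphi=Ub/\|b\|$
and $\mu=\langle P\varphi,\varphi\rangle$ satisfy
\begin{equation}\label{mu}
(P-\mu)\varphi=O(\hbar^\infty),\qquad
\mu=E+\hbar\,\beta\cdot\omega+O(\hbar^2).
\end{equation}
For bounded $a\in\Psi$ we have
$\langle\hat a\varphi,\varphi\rangle=\int a\,d\nu_\Lambda+O(\hbar/\gamma)$.
If $a$ vanishes to second order on $\Lambda$, then
$\hat a\varphi=O(\hbar^2)$.

If moreover $r=0$, $p=H+\eps K$ is as in \eqref{NI} and $\Lambda$ satisfies
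\eqref{size}, then
\begin{equation}\label{fine}
\mu=H(\hbar k)+\eps\av K(\hbar k)
+O\Big(\frac{\eps^2}{\gamma^2}+\frac{\eps\hbar}\gamma\Big),\qquad
\varphi=e^{ikx}+O\Big(\frac\eps{\hbar\gamma}\Big).
\end{equation}
\end{prop}

\begin{proof}
We solve $(\omega\cdot D+\hbar R)b=\nu b$ with
$b\sim1+\sum_{j\ge1}\hbar^jb_j$ and $\nu\sim\sum_{j\ge1}\hbar^j\nu_j$. Put
$b_0=1$ and
\begin{equation}\label{rec}
\nu_j=\av{Rb_{j-1}},\qquad
\omega\cdot Db_j=-Rb_{j-1}+\sum_{i=1}^j\nu_ib_{j-i},\qquad\av{b_j}=0 .
\end{equation}
By induction $b_j=O(\gamma^{-j})$ and $\nu_j=O(\gamma^{1-j})$. Since
$\hbar/\gamma\le\hbar^{1-\delta}$, Borel summation gives \eqref{mu}. The
statements on $\hat a$ follow from Lemmas \ref{conj} and \ref{sob}, because
$|W1|^2dx=\Phi_*dy$.

We turn to \eqref{fine}. Let
$m_0(\zeta)=H(c+\zeta)-H(c)-\nabla H(c)\cdot\zeta$. In \eqref{R} we now have
$r'=O(\gamma\theta)$ and
$|\partial_x^\alpha(m-m_0)|\le C_\alpha\gamma\theta|\zeta|^2$. Also
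$W^{\pm1}1=1+O(\theta)$. Hence $R1=\hbar^{-2}m_0(\hbar\beta)+O(\theta)$,
which is a constant up to $O(\theta)$. The induction \eqref{rec} then gives
$b_j=O(\theta\gamma^{-j})$ for $j\ge1$ and $\nu_j=O(\theta\gamma^{1-j})$ for
$j\ge2$. Therefore
\[
\mu=H(\hbar k)+\big(E-H(c)\big)
+\hbar\beta\cdot\big(\omega-\nabla H(c)\big)+O(\hbar^2\theta).
\]
Averaging the equation $p(x,c+\nabla S)=E$ over $x$ gives
$E-H(c)=\eps\av K(c)+O(\gamma^2\theta^2)$. Moreover
$\omega=\av{X\circ\Phi}=\nabla H(c)+O(\gamma\theta)$. Since
$\hbar\le\gamma$, this proves the formula for $\mu$. The formula for
$\varphi$ follows from $Wb=1+O(\theta)$ and
$S/\hbar=O(\gamma\theta/\hbar)$.
\end{proof}

\begin{lem}\label{wind}
Let $\varphi$ and $\varphi'$ be two such quasimodes, attached to $k$ and
$k'$, possibly on different tori and with comparable values of $\hbar$.
Suppose that $\varphi'=z\varphi+z'\bar\varphi+O(\hbar^\infty)$ with bounded
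$z,z'\in\mathbb C$. Then $k'\in\{k,-k,0\}$. If $z'=0$, then $k'=k$.
\end{lem}

\begin{proof}
We have $|\varphi|\ge1/C$, and $\varphi$ is homotopic to $e^{ikx}$ as a map
into $\mathbb C\setminus\{0\}$. The same holds for $\varphi'$ and $k'$. The
derivatives of both functions are bounded by powers of $\hbar^{-1}$, so by
interpolation the error is $O(\hbar^\infty)$ in the uniform norm. Thus
$z\varphi+z'\bar\varphi$ does not vanish and has winding vector $k'$. The
real-linear map $u\mapsto zu+z'\bar u$ is either invertible, of degree
$\pm1$, or takes its values in a line. It has degree $1$ if $z'=0$.
\end{proof}

\subsection{Non-crossing}

\begin{prop}\label{nc}
Let $P_t$ be admissible below $E_*$ and let $N\ge3$. There is a set
$\mathcal E\subset T$ of measure $O(\hbar^{N-2d-4})$ with the following
property. Let $t\notin\mathcal E$, let $J\subset(-\infty,E_*]$ be an
interval of length $2\hbar^N$, and let $v,w$ be unit vectors in the spectral
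subspace of $P_t$ for $J$. Then
\[
\big|\langle\partial_{t_i}P_t\,v,v\rangle
-\langle\partial_{t_i}P_t\,w,w\rangle\big|\le\hbar^2,
\qquad i=1,\dots,m .
\]
\end{prop}

\begin{proof}
Let $n=O(\hbar^{-d})$ bound the number of eigenvalues in $(-\infty,E_*]$.
For $j\le n$ put
\[
\Sigma_j(t)=\inf\{\tr(\Pi P_t):\ \Pi
\text{ an orthogonal projector of rank }j\}.
\]
This function is Lipschitz with constant $O(n)$. By Ky Fan's principle it is
the sum of the $j$ lowest eigenvalues whenever these lie in $(-\infty,E_*]$.

Let $\rho=8\hbar^{N-2}$, and let $T'$ be the cube of points of $T$ at
distance at least $\rho$ from the boundary. Choose $C_1$ with
$\|\partial_{t_i}^2P_t\|\le C_1$, and for $t\in T'$ put
\[
G_{ij}(t)=2\Sigma_j(t)-\Sigma_j(t+\rho\mathbf e_i)
-\Sigma_j(t-\rho\mathbf e_i)+C_1n\rho^2 .
\]
Using the same projector at the three points shows that $G_{ij}\ge0$. When
we integrate the second difference along a line in direction $\mathbf e_i$,
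everything cancels except two boundary terms. Each of them is $O(n\rho^2)$
by the Lipschitz bound. Hence $\int_{T'}G_{ij}=O(n\rho^2)$. By Markov's
inequality, the set
\[
\mathcal E=(T\setminus T')\cup\bigcup_{i\le m,\ j\le n}
\{G_{ij}\ge4\hbar^N\}
\]
has measure $O(\rho+n^2\rho^2\hbar^{-N})=O(\hbar^{N-2d-4})$.

Suppose now that $t\in T'$ and that
$\langle\partial_{t_i}P_t\,v,v\rangle
-\langle\partial_{t_i}P_t\,w,w\rangle>\hbar^2$ for some $J,v,w,i$ as in the
statement. Let $\Pi_0$ be the spectral projector on the eigenvalues below
$J$, and let $j-1$ be its rank. The $j$-th eigenvalue $\lambda$ lies in $J$,
and $\Sigma_j(t)=\tr(\Pi_0P_t)+\lambda$. Both $\langle P_tv,v\rangle$ and
$\langle P_tw,w\rangle$ are at most $\lambda+2\hbar^N$.

We test $\Sigma_j(t+\rho\mathbf e_i)$ with the projector
$\Pi_0+\langle\cdot,w\rangle w$, and $\Sigma_j(t-\rho\mathbf e_i)$ with
$\Pi_0+\langle\cdot,v\rangle v$. In the sum of the two Taylor expansions the
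terms $\pm\rho\tr(\Pi_0\partial_{t_i}P_t)$ cancel, and we obtain
\[
\Sigma_j(t+\rho\mathbf e_i)+\Sigma_j(t-\rho\mathbf e_i)
\le2\Sigma_j(t)+4\hbar^N-\rho\hbar^2+C_1n\rho^2 .
\]
Thus $G_{ij}(t)\ge\rho\hbar^2-4\hbar^N=4\hbar^N$, and $t\in\mathcal E$.
\end{proof}

The set $\mathcal E$ is defined without reference to any torus. For this
reason the next theorem applies to all tori simultaneously, and we never
need to follow a torus as $t$ varies.

\subsection{The isolation theorem}

\begin{thm}\label{iso}
Let $P_t$, $N$ and $\mathcal E$ be as in Proposition \ref{nc}, and let
$t\notin\mathcal E$. Let $\Lambda$ be an exposed Diophantine torus of $p_t$
with energy $E\le E_*-1/C$. Let $k$ satisfy \eqref{BS}, and let
$(\varphi,\mu)$ be the quasimode of Proposition \ref{qm}. Denote by
$\mathcal V$ the spectral subspace of $P_t$ for
$[\mu-\hbar^N,\mu+\hbar^N]$. Then, for $\hbar$ small,\\
$\bullet$ in the simple case, $\mathcal V$ has dimension $1$ and is spanned
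by a vector $\varphi+O(\hbar^\infty)$,\\
$\bullet$ in the symmetric case, $\mathcal V$ has dimension $2$ and is
spanned by vectors $\varphi+O(\hbar^\infty)$ and
$\bar\varphi+O(\hbar^\infty)$.\\
In both cases the eigenvalues in the interval are $\mu+O(\hbar^\infty)$.
\end{thm}

\begin{proof}
Write $P=P_t$ and $p=p_t$. By the spectral theorem, the normalized
projection $v$ of $\varphi$ on $\mathcal V$ satisfies
$v=\varphi+O(\hbar^\infty)$. In the symmetric case $\bar v\in\mathcal V$ as
well, and $\langle\varphi,\bar\varphi\rangle=O(\hbar^\infty)$ by
non-stationary phase, since $|\xi|\ge1/C$ on $\Lambda$. It is therefore
enough to prove that $\dim\mathcal V\le1$ in the simple case and
$\dim\mathcal V\le2$ in the symmetric case. The last assertion then follows
from \eqref{mu}.

Let $f\in\mathcal V$ be any unit vector. Then $(P-\mu)f=O(\hbar^3)$.

\smallskip\noindent$\bullet$ \emph{The state $f$ lies within $O(\hbar)$ of
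$\Lambda^\sharp$.} Let $\sigma$ be as in Definition \ref{exposed}. By Lemma
\ref{calc},
\[
\hat\sigma=e\cdot\partial_tP-F(P)-\tfrac i\hbar[P,\hat g]+O(\hbar^2).
\]
The commutator equals $[P-\mu,\hat g]$, so
\[
\langle\hat\sigma f,f\rangle
=\langle e\cdot\partial_tP\,f,f\rangle-F(\mu)+O(\hbar^2).
\]
The same formula holds for $v$. Proposition \ref{nc} now gives
\[
\langle\hat\sigma f,f\rangle=\langle\hat\sigma v,v\rangle+O(\hbar^2)
=\langle\hat\sigma\varphi,\varphi\rangle+O(\hbar^2)=O(\hbar^2),
\]
where the last step is Proposition \ref{qm}.

Let $a$ be a bounded real symbol with $|a|\le C\varrho$. Then
$C'\sigma-a^2\ge0$ for some constant $C'$. The Fefferman--Phong inequality
gives $\|\hat af\|^2\le C'\langle\hat\sigma f,f\rangle+O(\hbar^2)$. We have
proved that
\begin{equation}\label{loc}
|a|\le C\varrho\quad\Longrightarrow\quad\hat af=O(\hbar).
\end{equation}

\smallskip\noindent$\bullet$ \emph{Passage to the normal form.} Choose a
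bounded real cut-off $\chi_+$, supported in a fixed compact set and equal to
$1$ on a neighbourhood of $\Lambda$ of fixed size. In the symmetric case we
require it to vanish on such a neighbourhood of $-\Lambda$, and we put
$\chi_-(x,\xi)=\chi_+(x,-\xi)$. In the simple case we put $\chi_-=0$.

We apply \eqref{loc} to $1-\chi_+-\chi_-$, to the components of
$(\xi-c-\nabla S)\chi_+$, and to $\{p,\chi_+\}$. The first two give
\begin{equation}\label{split}
f=\hat\chi_+f+\hat\chi_-f+O(\hbar),\qquad
(\hbar D-c-\nabla S)\hat\chi_+f=O(\hbar),
\end{equation}
and the third gives
\begin{equation}\label{cut}
(P-\mu)\hat\chi_+f=\tfrac\hbar i\Op(\{p,\chi_+\})f+O(\hbar^3)=O(\hbar^2).
\end{equation}
Put $u=U^*\hat\chi_+f$. By \eqref{BS}, the second estimate in \eqref{split}
says that $D(Wu)=O(1)$. Hence $\|u\|_{\mathcal H^1}\le C$, and so
$\|Ru\|_{\mathcal H^{-1}}\le C$. Proposition \ref{nf}, together with
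\eqref{mu} and \eqref{cut}, then yields
\[
\|\omega\cdot Du\|_{\mathcal H^{-1}}\le C\hbar .
\]

\smallskip\noindent$\bullet$ \emph{The function $u$ is almost constant.} Let
$\tilde u(n)$ be its Fourier coefficients. We use the last estimate and the
Diophantine condition for $0<|n|\le L$, and the $\mathcal H^1$ bound for
$|n|>L$. This gives
\[
\sum_{n\ne0}|\tilde u(n)|^2
\le C\big(\hbar^2\gamma^{-2}L^{2\tau+2}+L^{-2}\big).
\]
With $L=(\gamma/\hbar)^{1/(\tau+2)}$ we obtain
$\|u-\tilde u(0)\|=O(\hbar^{(1-\delta)/(\tau+2)})$.

Thus $\hat\chi_+f$ lies within $o(1)$ of the line $\mathbb C\,U1$, uniformly
in $f$. In the symmetric case we apply this also to $\bar f\in\mathcal V$,
and find that $\hat\chi_-f=\overline{\hat\chi_+\bar f}$ lies within $o(1)$
of $\mathbb C\,\overline{U1}$. By \eqref{split}, every unit vector of
$\mathcal V$ lies within $o(1)$ of one and the same space, of dimension $1$
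in the simple case and at most $2$ in the symmetric case. If $\mathcal V$
had a larger dimension, it would contain a unit vector orthogonal to that
space, which is impossible.
\end{proof}

\section{Application: eigenfunctions}\label{s4}

Given the set $\mathcal D$ of Proposition \ref{kam}, we put
\[
\mathcal Z=\{\xi\in\mathcal O:\ \dist(\xi,\mathcal D)\ge\sqrt d\,\hbar\}.
\]
Then $\vol\mathcal Z=O(\gamma)$, and each
$\hbar k\in\mathcal O\setminus\mathcal Z$ satisfies \eqref{BS} for some
$c\in\mathcal D$. The cubes of side $\hbar$ centred at the lattice points of
$\mathcal Z$ miss $\mathcal D$ and lie within $O(\hbar)$ of $\mathcal O$. So
$\mathcal Z$ contains $O(\gamma\hbar^{-d})$ lattice points. Similarly, at
least $\hbar^{-d}\vol\mathcal D$ of the cubes centred at lattice points meet
$\mathcal D$, and their centres satisfy \eqref{BS}.

\subsection{Pseudodifferential perturbations}

\begin{proof}[Proof of Theorem \ref{main}]
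Part (i) follows from Propositions \ref{kam} and \ref{qm} and from the
remarks above.

For (ii), let $q=(1,\xi)/(1+|\xi|^2)$ and consider
\[
p_s=H+\eps K+s\cdot q,\qquad s\in[-\eps_0,\eps_0]^{d+1}.
\]
Choose $E_*$ strictly between $\max_{\mathcal O}H$ and $\liminf H$. If
$\eps_0$ is small, the family $\hat p_s$ is admissible below $E_*$,
uniformly in $\eps$, and the tori have energies at most $E_*-1/C$. At
$s=\eps t$ we have $p_s=H+\eps K_t$ and $\partial_sp_s=q$. The space
$\mathcal L$ contains the constants and the components of $q$. It therefore
contains
\[
\ell=\frac{|\xi-c|^2}{1+|\xi|^2}
=1+\frac{|c|^2-1-2c\cdot\xi}{1+|\xi|^2},\qquad
\ell_j=(1+|c|^2)\,\frac{\xi_j-c_j}{1+|\xi|^2}.
\]
By Proposition \ref{expose} all the tori are exposed, in the simple sense.
So Theorem \ref{iso} applies whenever $\eps t\notin\mathcal E$. The excluded
values of $t$ have measure
$O(\eps^{-d-1}\hbar^{N-2d-4})=O(\hbar^{N-M})$. Finally, if
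$\lambda_k=\lambda_{k'}$, then $\psi_k$ and $\psi_{k'}$ are proportional,
and $k=k'$ by Lemma \ref{wind}.
\end{proof}

\subsection{Laplacians}

\begin{proof}[Proof of Theorem \ref{laplace}]
On half-densities we have $\hbar^2L_A=\hat h_A+\hbar^2w_A(x)$, with
$h_A=(A+\eps B)\xi\cdot\xi$. By Lemma \ref{res}, the family
$P_A=-(\hbar^2L_A+1)^{-1}$ is admissible and has even symbols. It has the
same eigenfunctions as $L_A$. The symbols $p_A$ and $h_A$ have the same
invariant tori, with proportional frequencies.

We take $\mathcal O=\{1\le|\xi|\le2\}$ and
\begin{equation}\label{H}
H=-(A\xi\cdot\xi+1)^{-1}.
\end{equation}
This symbol is non-degenerate, since the columns of $(\nabla H\,|\,H'')$
span the same space as those of $(A\xi\,|\,A)$. So \eqref{NI} holds. When
$\eps=0$, we use $\hbar^2$ in place of $\eps$ in \eqref{NI}.

The derivative of $p_A$ in the direction of a symmetric matrix $Y$ is
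$(Y\xi\cdot\xi)H^2+O(\eps)$. Hence $\mathcal L$ contains
\[
\ell=\big((A\xi\cdot\xi)(Ac\cdot c)-(A\xi\cdot c)^2\big)H^2+(H-H(c))^2 .
\]
The first term is non-negative and vanishes, non-degenerately, exactly on
the line $\R c$. The second term selects $\pm c$ on that line,
non-degenerately, and has a positive limit at infinity. This is condition
(a) of Proposition \ref{expose}. The gradient of $(Y\xi\cdot\xi)H^2$ at $c$
equals $2H(c)^2Yc$ plus a multiple of $\nabla H(c)$. Since $H\in\mathcal L$
and $Yc$ is an arbitrary vector, (b) holds too. So all the tori are exposed,
in the symmetric sense.

Take $N=2d+5$ and $\hbar=2^{-j}$. By the Borel--Cantelli lemma, almost every
$A$ lies outside $\mathcal E$ for all large $j$. For these $j$ we apply
Theorem \ref{iso} to each $k$ with
$2^{-j}k\in\mathcal O\setminus\mathcal Z$. This omits $O(\gamma2^{jd})$
points of the $j$-th dyadic shell, which gives the claimed density. A gap of
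order $\hbar^N$ for $P_A$ is a gap of order
$\hbar^{N-2}\gg|k|^{-2d-4}$ for $L_A$. If two of the isolated pairs share an
eigenvalue, they coincide, and then $k'=\pm k$ by Lemma \ref{wind}. This
proves the first two assertions.

If $\eps>0$, the tori do not depend on $\hbar$ once $\hbar$ is small. Given
one of them, choose for each $j$ a point $k$ satisfying \eqref{BS}. A real
normalized eigenfunction in $\mathcal V$ has the form
$z\varphi+\bar z\bar\varphi+O(\hbar^\infty)$ with $|z|^2=\frac12$. As
$\Lambda$ and $-\Lambda$ are disjoint, its semi-classical measure is
$\frac12(\nu_\Lambda+\nu_{-\Lambda})$.

If $\eps=0$, then $\gamma=\hbar^\delta$ and $\theta=\hbar^{2-2\delta}$ for
small $\hbar$. So $S/\hbar$ and $Wb-1$ are both $O(\hbar^{1-\delta})$.
\end{proof}

\subsection{Bloch waves}

\begin{proof}[Proof of Theorem \ref{bloch}]
In both parts, the operator (multiplied by $\hbar^2$ in part (ii)) has the
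form $\Op(h(x,\xi+s))+\hbar^2w(x)$ with $s=\hbar\vartheta$. We let $s$ range
over $[-1,1]^d$ and use Lemma \ref{res}. The set $\mathcal E$ then
corresponds to a set of $\vartheta$ of measure $O(\hbar^{N-3d-4})$. The tori
of $p_s$ are those of $p=p_0$ translated by $-s$, and
$\partial_sp_s=\partial_\xi p_s$. It is therefore enough to check that the
tori are exposed at $s=0$.

(i) Here $p=H+O(\eps)$, with $H$ as in \eqref{H}, and
$q=\nabla H=2H^2A\xi$. The space $\mathcal L$ contains $H^2$, the functions
$\xi_jH^2$, and $(A\xi\cdot\xi)H^2=-H-H^2$. So Proposition \ref{expose}
applies, in the simple case, with
\[
\ell=\big(A(\xi-c)\cdot(\xi-c)\big)H^2+(H-H(c))^2,\qquad
\ell_j=(\xi_j-c_j)\,H^2/H(c)^2 .
\]
We conclude by Theorem \ref{iso}. The number of eigenfunctions is given by
Lemma \ref{wind} and the count at the beginning of this section.

(ii) Here $h=G(x)\xi\cdot\xi$, where $G$ is the inverse of the metric. On
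$\Lambda=\{\xi=c+\nabla S\}$ we have $h=1$ and $p=-\frac12$. After composing
the conjugacy with an element of $GL_d(\Z)$, we see that $\Lambda$ is a
Diophantine torus of $p$, with fixed $\tau$ and $\gamma$. Put
$\zeta=\xi-c-\nabla S$. Then
\[
G\zeta\cdot\zeta=h+1-(c+\nabla S)\cdot\partial_\xi h .
\]
We multiply by $p^2$ and use $p^2(h+1)=-p$ and
$p^2\partial_\xi h=\partial_\xi p$. This gives
\[
p^2\,G\zeta\cdot\zeta+\big(p+\tfrac12\big)^2
=-c\cdot\partial_sp+p^2+\tfrac14-\{p,S\}.
\]
The left-hand side is comparable to $\varrho^2$, so $\Lambda$ is exposed.

Take $E_*=-\frac14$, $N=3d+5$ and $\hbar=2^{-j}$. Almost every $\vartheta$
is non-exceptional for all large $j$, and this condition does not involve
$\Lambda$. For such $\vartheta$ and any $\Lambda$, Theorem \ref{iso} and
Proposition \ref{qm} provide a sequence of eigenfunctions with
semi-classical measure $\nu_\Lambda$.
\end{proof}

\end{document}
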